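\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\kaCPP}{{\sc $k$-arc CPP}}
\newcommand{\Pc}{\mathcal{P}}

\begin{document}
\title{A Short Proof that the $k$-Arc Chinese Postman Problem is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Mixed Chinese Postman Problem asks for a cheapest closed walk covering all edges and arcs of a weighted mixed graph. Gutin, Jones and Sheng proved that it is fixed-parameter tractable in the number $k$ of arcs, using the treewidth reduction theorem of Marx, O'Sullivan and Razgon. We give a short proof that needs only textbook facts on Euler tours, flows and joins. We build a circulation from at most $2k$ augmenting cycles, and before each augmentation we split the graph into the strong components of a residual digraph. This turns the problem into a shortest path computation, which takes time $2^{O(k^2\log k)}n^3$ for a graph with $n$ vertices.
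\end{abstract}

\section{Introduction}

A {\em mixed graph} $G=(V,E\cup A)$ has a set $E$ of undirected {\em edges} and a set $A$ of directed {\em arcs}. A walk may use an edge in either direction, but an arc only in its own direction. We call $G$ {\em strongly connected} if every vertex can be reached from every other by a walk. A {\em tour} is a closed walk that uses all edges and arcs.

The {\sc Mixed Chinese Postman Problem (MCPP)} is to find a tour of least weight. It is polynomial-time solvable if $A=\emptyset$ or $E=\emptyset$ \cite{EdJo}, and NP-hard in general \cite{Pa}. It is fixed-parameter tractable (FPT) in the number of edges \cite{BeNiSoWe} and in the treedepth, but W[1]-hard in the pathwidth \cite{GuJoWa}. Our subject is the following parameterization.

\begin{quote}
\fbox{~\begin{minipage}{0.85\textwidth}
{\sc $k$-arc Chinese Postman Problem} (\kaCPP)

\emph{Instance:} A strongly connected mixed graph $G=(V,E\cup A)$ and weights $w:E\cup A\to\mathbb{N}_0$.

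\emph{Parameter:} $k=|A|$.

\emph{Output:} A tour of $G$ of least weight.
\end{minipage}~}
\end{quote}

Gutin, Jones and Sheng \cite{GuJoSh} proved that \kaCPP{} is FPT, which answered a question of van Bevern {\em et al.} \cite{BeNiSoWe}. They bound and guess the multiplicities of the arcs, and so reach an undirected problem with demands. They then derive an edge version of the treewidth reduction theorem of Marx, O'Sullivan and Razgon \cite{MaOSRa}, build a tree decomposition with the help of Bodlaender's algorithm, and run a dynamic program with four types of nodes. The resulting time bound is doubly exponential in a polynomial of $k$; see \cite{ShGu}.

A later preprint of Sheng and Gutin \cite{ShGu} proposes a simple algorithm that branches on important cuts, with a claimed running time of $k^{O(k^4)}n^{O(1)}$. In the version available to us, the analysis rests on Lemma~4 there, which says that duplicating an edge of the minimum important cut increases the minimum cut size. This fails for a path with two edges. The algorithm itself is affected. Suppose three units must cross $r$ four-cycles glued in series at opposite vertices. Either side of each cycle may be doubled, and the branching generates all $2^r$ combinations. Thus \cite{GuJoSh} contains the only complete earlier proof that we know.

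We will show that \kaCPP{} can be solved in time $2^{O(k^2\log k)}n^3$, with no use of treewidth or important cuts. Choosing a tour amounts to choosing multiplicities that make all degrees even and leave room for a certain circulation. This circulation can be built from at most $2k$ augmenting cycles. The main observation is that a cycle need visit a strongly connected part of the residual digraph only once, and can cross it without a second copy of any edge. So, to follow the cycle through such a part, it suffices to know where it enters and where it leaves. There are only $k^{O(1)}$ possibilities, and we try them all without knowing the multiplicities.

Several ingredients come from earlier work. From \cite{GuJoSh} we take the separation of the problem into a parity condition and a flow of small value, and the plan of using dynamic programming on small cuts and minimum joins elsewhere. The halving argument in Lemma~\ref{lem:tour} is the classical way to treat mixed graphs with even degrees; cf.\ \cite{EdJo}. The description of minimum cuts by residual strong components is due to Picard and Queyranne \cite{PiQu}. Recursion into the layers of a chain of minimum cuts underlies both treewidth reduction \cite{MaOSRa} and flow-augmentation \cite{KiKrPiWa}. Those recursions follow an unknown cut. Ours follows an unknown flow, one unit at a time, and this is what makes its analysis short.

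Section~\ref{sec:prelim} fixes notation and lists the facts we quote. Section~\ref{sec:reduction} restates the problem in terms of multiplicities. Section~\ref{sec:pieces} contains the main argument, and Section~\ref{sec:dp} the algorithm. We close with an open problem.

\section{Further Terminology and Notation}\label{sec:prelim}

Let $n=|V|$. We assume $k\ge1$, as the undirected case is solved in \cite{EdJo}. Edges and arcs are together called {\em links}. We allow parallel links, but not loops (a loop can be subdivided). Running times count an arithmetic operation as one step and assume $|E|\le n^2$; without this assumption only the polynomial factor changes.

For $X\subseteq V$, let $E(X)$ and $\delta(X)$ be the sets of edges with both ends and with exactly one end in $X$, respectively. Neither set contains arcs. Put $\partial X=A\cup\delta(X)$ if $X\ne\emptyset$, and $\partial\emptyset=\emptyset$.

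Give each edge an arbitrary reference direction, and each arc its own. A {\em flow} on a set of links is an integer-valued function $f$ on that set. It sends $|f(e)|$ units along $e$, in the reference direction if $f(e)>0$ and against it if $f(e)<0$ (even when $e$ is an arc). It is {\em conserved} at $v$ if the net amount leaving $v$ is zero. A {\em circulation} is a flow on $E\cup A$ that is conserved everywhere. The {\em supply} $s(f)$ is the net amount leaving $v$, summed over the vertices $v$ where this amount is positive.

We quote four standard facts; see \cite{Sch}.

\begin{itemize}
\item[(F1)] A connected undirected multigraph with even degrees has an Euler tour. So does a connected directed multigraph in which in-degree equals out-degree at every vertex. These tours can be found in linear time.
\item[(F2)] Given a flow $f$, replace each link $e$ by $|f(e)|$ copies directed as $f$ sends its units. The resulting digraph is an arc-disjoint union of $s(f)$ directed paths and some directed cycles.
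\item[(F3)] If a real-valued circulation satisfies given integer lower and upper bounds on the links, then so does an integer-valued one, and it can be found in time $O(n^3)$.
\item[(F4)] A {\em $T$-join} in an undirected graph is an edge set whose odd-degree vertices are exactly those of $T$. For nonnegative weights, one can find a minimum weight $T$-join, or decide that there is none, in time $O(n^3)$ \cite{EdJo}.
\end{itemize}

\section{Reduction to Even Multiplicities}\label{sec:reduction}

A {\em multiplicity function} $m$ assigns a positive integer to each link, and has weight $w(m)=\sum_e w(e)m(e)$. It is {\em even at $v$} if its sum over the links incident with $v$ is even, and {\em even} if this holds at every vertex. Define
\[
\ell_m(e)=\begin{cases}
-m(e)&\text{if $e$ is an edge,}\\
1&\text{if $e$ is an arc and $m(e)$ is odd,}\\
2&\text{if $e$ is an arc and $m(e)$ is even.}
\end{cases}
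\]
Thus $\ell_m\equiv m\pmod 2$. An {\em $m$-circulation} is a circulation $f$ with $\ell_m\le f\le m$. We call $m$ {\em feasible} if it is even and an $m$-circulation exists.

\begin{lemma}\label{lem:tour}
If a tour uses each link $e$ exactly $m(e)$ times, then $m$ is feasible. Conversely, from any feasible $m$ one can construct a tour of weight at most $w(m)$ in time $O(n^3+\sum_e m(e))$.
\end{lemma}
\begin{proof}
The multiplicities of a tour are even at every vertex, and its net numbers of traversals form an $m$-circulation.

Conversely, let $m$ be even and let $f$ be an $m$-circulation. Take $m(e)$ undirected copies of each link $e$. By (F1) this multigraph has an Euler tour, whose net numbers of traversals form a circulation $z\equiv m\pmod2$. The real-valued circulation $(f-z)/2$ lies between the integer bounds $(\ell_m-z)/2$ and $(m-z)/2$. By (F3), we can find an integer-valued circulation $y$ between these bounds. Then $x=z+2y$ is an $m$-circulation with $x\equiv m\pmod 2$.

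Take $x(a)\ge1$ copies of each arc $a$. For each edge $e$, take $(m(e)+x(e))/2$ copies in the reference direction and $(m(e)-x(e))/2$ in the other. This directed multigraph covers every link, has equal in- and out-degrees, and has weight at most $w(m)$. Its Euler tour is the required tour.
\end{proof}

It therefore suffices to find a feasible $m$ of least weight. Note that the lower bounds on the arcs add up to at most $2k$, however large $m$ is.

\section{Expressing Circulations: Pieces and Chains}\label{sec:pieces}

\begin{definition}
A \emph{piece} is a triple $(X,Y,g)$, where $X\subsetneq Y\subseteq V$ and $g$ is a flow on $E(Y\setminus X)$ with values in $\{-1,0,1\}$. Its \emph{body} is $W=Y\setminus X$, and its \emph{terminals} are the vertices of $W$ incident with a link of $\partial X\cup\partial Y$.

A \emph{chain} is a sequence of pieces $(X_{j-1},X_j,g_j)$, $j=1,\dots,r$, with $X_0=\emptyset$ and $X_r=V$. A circulation \emph{follows} the chain if it agrees with every $g_j$ on $E(X_j\setminus X_{j-1})$.
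\end{definition}

The bodies of a chain partition $V$. Every link incident with the body $W$ of a piece $(X,Y,g)$ lies in $E(W)$ or in $\partial X\cup\partial Y$.

The {\em residual digraph} of the piece has vertex set $W$. For each edge $uv\in E(W)$, taken in each of its two directions, it has an arc from $u$ to $v$ unless $g$ sends a unit from $u$ to $v$ along that edge. A piece is {\em strong} if its residual digraph is strongly connected. We use two operations, and fix once and for all the choices they involve.

\medskip\noindent{\bf Split.} Order the strong components $W_1,\dots,W_r$ of the residual digraph so that none of its arcs leads from an earlier component to a later one. Equivalently,
\begin{equation}\label{eq:forward}
\text{every edge between $W_h$ and $W_j$, $h<j$, carries a unit from $W_h$ to $W_j$.}
\end{equation}
Put $X_j=X\cup W_1\cup\dots\cup W_j$, with $X_0=X$. The result is the sequence of strong pieces $(X_{j-1},X_j,g|_{E(W_j)})$, $j=1,\dots,r$.

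\medskip\noindent{\bf Push.} Given a strong piece and distinct terminals $u,v$, take a path from $u$ to $v$ in the residual digraph and add to $g$ one unit along it. The values stay in $\{-1,0,1\}$, so the result is a piece.

\medskip
Let $\Pc_0=\{(\emptyset,V,0)\}$. To obtain $\Pc_{i+1}$, split every piece of $\Pc_i$, and collect the resulting strong pieces together with all pieces obtained from them by one push. These families depend only on $G$. We first show that they are small and have small boundaries.

\begin{lemma}\label{lem:small}
Let $0\le i\le 2k$. Every $(X,Y,g)\in\Pc_i$ satisfies $s(g)\le i$ and $|\delta(X)\cup\delta(Y)|\le i(i-1)$. Each vertex lies in the bodies of at most $(2k)^{4i}$ pieces of $\Pc_i$.
\end{lemma}
\begin{proof}
This is clear for $i=0$. Assume it for some $i<2k$, and split a piece $(X,Y,g)\in\Pc_i$ with the notation above. Let $C_j$ be the set of edges between $W_1\cup\dots\cup W_j$ and $W_{j+1}\cup\dots\cup W_r$, so that $C_0=C_r=\emptyset$.

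By (F2), $g$ consists of at most $i$ paths and some cycles. By (\ref{eq:forward}), each cycle stays in one component, and each path visits components in increasing order. So a path contains at most one edge of $C_j$, and meets $W_j$ in at most one subpath. Since every edge of $C_j$ carries flow, we get $|C_j|\le i$. Also $s(g|_{E(W_j)})\le i$, and a push raises the supply by at most one. Moreover,
\[
\delta(X_{j-1})\cup\delta(X_j)\subseteq\delta(X)\cup\delta(Y)\cup C_{j-1}\cup C_j,
\]
and the right side has at most $i(i-1)+2i=(i+1)i$ edges.

Each of these edges has at most one end in $W_j$. Hence the strong piece with body $W_j$ has at most $2k+(i+1)i\le 4k^2$ terminals, and contributes at most $1+4k^2(4k^2-1)\le(2k)^4$ pieces to $\Pc_{i+1}$. As the sets $W_j$ partition $Y\setminus X$, the last claim follows.
\end{proof}

The next lemma shows that the single family $\Pc_{2k}$ serves every choice of multiplicities.

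\begin{lemma}\label{lem:chain}
Let $m$ be a multiplicity function. If an $m$-circulation exists, then there is one that follows a chain of pieces from $\Pc_{2k}$ and has absolute value at most $2k$ on every link.
\end{lemma}
\begin{proof}
Let $f^*$ be an $m$-circulation. Define the {\em deficit} of a circulation $f$ as $\sum_{a\in A}\max\{0,\ell_m(a)-f(a)\}$. For $i=0,\dots,2k$ we construct a circulation $f_i$ such that
\begin{enumerate}
\item $f_i$ follows a chain of pieces from $\Pc_i$;
\item $|f_i(e)|\le\min\{i,m(e)\}$ for every link $e$;
\item the deficit of $f_i$ is at most $2k-i$.
\end{enumerate}
Then $f_{2k}$ is as required. We start with $f_0=0$.

Given $f_i$ with $i<2k$, split all pieces of its chain. This gives a chain of strong pieces, which $f_i$ still follows. If $f_i$ has deficit zero, take this chain and $f_{i+1}=f_i$.

Otherwise, choose an arc $a$ with $f_i(a)<\ell_m(a)\le f^*(a)$. For each body $W$ of the new chain, delete $E(W)$ and identify $W$ to a single vertex. In the resulting graph, $f^*-f_i$ is still a circulation, and it is positive on $a$. By (F2), there is a cycle $C$ through $a$ such that adding one unit along $C$ moves $f_i$ towards $f^*$ on each link of $C$. (If both ends of $a$ lie in one body, then $C$ is just the loop $a$.)

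The cycle $C$ visits each body at most once, entering at a terminal $u$ and leaving at a terminal $v$. Whenever $u\ne v$, apply to that piece the push from $u$ to $v$. We obtain a chain of pieces from $\Pc_{i+1}$. The paths used by the pushes complete $C$ to a cycle on the links of $G$. Let $f_{i+1}$ be $f_i$ plus one unit along this cycle.

Then $f_{i+1}$ follows the chain just obtained, and no value has changed by more than one. On the edges inside bodies, $|f_{i+1}|\le1\le m$. Every other link, and in particular every arc, keeps its value or moves one step towards its value in $f^*$. As $-m\le\ell_m\le f^*\le m$, condition 2 is preserved and no term of the deficit grows. The term of $a$ drops by one, which gives condition 3.
\end{proof}

\section{Dynamic Programming}\label{sec:dp}

We now search for the best chain. Inside a body the flow is given and fits any multiplicities, so only parities matter there. On the remaining links we record both multiplicity and flow.

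A {\em label} of a link $e$ is a pair of integers $(m(e),f(e))$ with $1\le m(e)\le 2k+2$ and $\ell_m(e)\le f(e)\le m(e)$. A {\em state} is a pair $(X,\lambda)$, where $X$ is the first or second set of a piece in $\Pc_{2k}$ and $\lambda$ assigns a label to each link of $\partial X$. There is one state with $X=\emptyset$, the {\em initial} state. States with $X=V$ are {\em final}.

Consider a piece $(X,Y,g)\in\Pc_{2k}$ with body $W$, and a labelling $\lambda$ of $\partial X\cup\partial Y$. Suppose that
\begin{enumerate}
\item[(a)] the flow values of $\lambda$, together with $g$, are conserved at every vertex of $W$;
\item[(b)] the multiplicities of $\lambda$ can be extended by positive integers on $E(W)$ so as to be even at every vertex of $W$.
\end{enumerate}
Then we take an extension $m$ of least weight in (b), and create a {\em transition} from $(X,\lambda|_{\partial X})$ to $(Y,\lambda|_{\partial Y})$ of length
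\[
\sum_{e\in E(W)\cup(\partial Y\setminus\partial X)}w(e)m(e).
\]
The states and transitions form an acyclic directed multigraph $N$.

The extension is found by (F4). Indeed, it may be assumed to take only the values $1$ and $2$ on $E(W)$. Let $T$ be the set of vertices of $W$ at which the all-ones extension is not even. Then the edges of value $2$ must form a $T$-join of $(W,E(W))$, and any $T$-join will do.

\begin{lemma}\label{lem:path}
Every path in $N$ from the initial state to a final state yields a feasible $m$ whose weight is the length of the path. Some such path has length at most the weight of an optimal tour.
\end{lemma}
\begin{proof}
The pieces along such a path form a chain, with sets $X_0,\dots,X_r$. A link that is not an edge inside a body lies in $\partial X_j$ for a nonempty interval of indices $j\ge1$. It therefore has the same label throughout, and is counted in exactly one transition. An edge inside a body gets its flow from the piece and its multiplicity from the extension, and is also counted once. This defines $m$ and $f$ on all links, with $\ell_m\le f\le m$ and with $w(m)$ equal to the length of the path. Every vertex lies in some body, so $f$ is a circulation by (a), and $m$ is even by (b).

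Now let $m$ give the multiplicities of an optimal tour. By Lemmas~\ref{lem:tour} and~\ref{lem:chain}, $m$ is even and there is an $m$-circulation $f$ with $|f|\le2k$ that follows a chain from $\Pc_{2k}$. While some $m(e)$ exceeds $2k+2$, decrease it by two. This keeps $m$ even, keeps $f$ an $m$-circulation, and does not increase $w(m)$. With the labels $(m(e),f(e))$, every piece of the chain satisfies (a) and (b). The corresponding transitions form a path of length at most $w(m)$, since they use extensions of least weight.
\end{proof}

\begin{theorem}\label{thm:main}
\kaCPP{} can be solved in time $2^{O(k^2\log k)}n^3$. In particular, it is fixed-parameter tractable.
\end{theorem}
\begin{proof}
Construct $\Pc_{2k}$ and $N$, and find a shortest path from the initial state to a final state. By Lemmas~\ref{lem:path} and~\ref{lem:tour}, it yields an optimal tour.

By Lemma~\ref{lem:small}, the sizes of the bodies in each $\Pc_i$, $i\le 2k$, add up to at most $(2k)^{8k}n$. This also bounds $|\Pc_i|$. A split or a push takes time $O(n^2)$, so the families are built in time $2^{O(k\log k)}n^3$. For a piece of $\Pc_{2k}$ we have $|\partial X\cup\partial Y|\le k+2k(2k-1)\le4k^2$, and each link has $O(k^2)$ labels. So a piece has $2^{O(k^2\log k)}$ labellings, each needing one join computation on its body $W$. Since $\sum|W|^3\le(2k)^{8k}n^3$, we can build $N$ within the stated time. The shortest path is found in time linear in the size of $N$, and the tour in time $O(n^3+k|E\cup A|)$.
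\end{proof}

The intermediate theorem of \cite{GuJoSh} follows as well. In the {\sc Balanced Chinese Postman Problem (BCPP)} we are given a weighted undirected graph $(V,E)$ and demands $t:V\to\mathbb{Z}$ of sum zero. Each edge must be replaced by one or more directed copies, at least total weight, so that out-degree minus in-degree equals $t(v)$ at every vertex $v$. The parameter $p$ is the sum of the positive demands.

\begin{corollary}
{\sc BCPP} can be solved in time $2^{O(p^2\log p)}n^3$.
\end{corollary}
\begin{proof}
Components can be treated separately, and there is no solution if the demands in some component do not add up to zero. The case $p=0$ is the undirected postman problem. So assume that the graph is connected and $p\ge1$. Taking each edge in both directions and adding $p$ paths gives a solution of weight less than $M=(p+2)\sum_{e\in E}w(e)+1$.

Add a vertex $z$, with $t(v)$ arcs from $z$ to $v$ if $t(v)>0$ and $-t(v)$ arcs from $v$ to $z$ if $t(v)<0$, all of weight $M$. Solutions correspond to tours that use each of these $2p$ arcs exactly once, and by the choice of $M$ every optimal tour does so. Apply Theorem~\ref{thm:main} with $k=2p$.
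\end{proof}

\section{Related Open Problem}

Van Bevern {\em et al.} \cite{BeNiSoWe} asked whether \kaCPP{} can be solved in time $c^kn^{O(1)}$ for a constant $c$; see also \cite{ShGu}. Theorem~\ref{thm:main} does not settle this. Our algorithm has only $2^{O(k\log k)}n$ pieces, and the term $k^2$ in the exponent comes solely from the $O(k^2)$ boundary edges that accumulate over the $2k$ splits. A construction with boundaries of size $O(k)$ and as few pieces would give time $2^{O(k\log k)}n^3$.

\end{document}
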